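\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\it Proof}.}{\hfill QED\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cont}{\mathfrak c}
\newcommand{\wt}{\widetilde}

\title{Finer UFSS topologies on metrizable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Au\ss enhofer, Chasco, Dikranjan and
Dom\'{\i}nguez: a metrizable abelian group has a strictly finer non-discrete group
topology uniformly free from small subgroups (UFSS) precisely when none of its open
subgroups has finite exponent. The finer topology is the image of a norm topology
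under a homomorphism which keeps the unit ball apart from the annulus around it.
This one fact shows both that the new topology is UFSS and that it differs from the
old one.

We also give an elementary proof of their description of the bounded abelian groups
that carry a non-discrete locally minimal, locally GTG topology.

MSC 22A05, 54H11
\end{abstract}

\section{Introduction}

Groups uniformly free from small subgroups (UFSS groups) go back to Enflo \cite{E}.
Like a normed space, such a group has one neighborhood of zero from which all the
others can be recovered. UFSS groups and locally compact groups are locally minimal
in the sense of Morris and Pestov \cite{MP}. By a result of Hewitt \cite{H}, a locally
compact group topology strictly refining that of $\R$ or $\T$ must be discrete.
Au\ss enhofer, Chasco, Dikranjan and Dom\'{\i}nguez \cite[Theorem 4.21]{ACDD} found
that UFSS topologies behave in the opposite way: a metrizable abelian group has a
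strictly finer non-discrete UFSS topology if and only if it is not locally bounded.
In \cite[Corollary 5.9]{ACDD2} they reproved the consequence that every unbounded
abelian group has some non-discrete UFSS topology. We know of no second proof of the
refinement theorem itself, and our main purpose is to give a simpler one.

The original proof attaches a set $X$ to a suitable null sequence $(x_n)$. It computes
the sets $(1/2^m)X$ by induction on $m$, applies a criterion for a set to generate a
group topology, and estimates tails of sums to compare this topology with the given
one. To get a strict refinement it then builds a second topology from $(x_{2n})$ and
compares it with the first \cite[4.4 and 4.13--4.16]{ACDD}.

In Section \ref{finer} we prove the full statement (Theorem \ref{main}) without these
steps. The sequence and the set $X$ are those of \cite{ACDD}, and so, in substance,
are the two easy implications (i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(i). What
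changes is the main implication. We regard $X$ as the image of a unit ball under a
Lipschitz homomorphism, so that the existence of a finer group topology is immediate.
The image of the annulus $1<\|a\|\le 2$ misses $X$ (Lemma \ref{annulus}). The multiples
of a short vector cannot jump over this annulus, which gives the UFSS property. The
image of the annulus accumulates at zero in the old topology, which gives strictness.
The lemma is an explicit form of the familiar fact that a subgroup of a normed space
modulo a discrete subgroup is UFSS (cf.\ \cite[Proposition 3.12]{ACDD}); for quotients
of subgroups of normed spaces in general, see Gao and Pestov \cite{GP}. In
\S\ref{further} the same lemma yields the compact GTG sets of
\cite[Theorem 4.17]{ACDD} and the algebraic version \cite[Corollary 4.25]{ACDD}.

Section \ref{bounded} is independent of Section \ref{finer} and concerns the other
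existence theorem of that paper, on bounded groups \cite[Theorem 5.18]{ACDD}. The
original proof quotes the structure theory of minimal abelian groups. Peng \cite{P}
removed the GTG hypothesis for countable groups, by an argument that applies equally
to all groups of size less than $\cont$ and rests on the Prodanov--Stoyanov
precompactness theorem \cite[Theorem 2.7.7]{DPS}. In Theorem \ref{size} we follow
Peng's plan, with a direct argument in place of that deep theorem.

\paragraph{Notation and terminology}
All groups are abelian. We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$,
$\cont=2^\omega$, and $\Z(p)$ for the cyclic group of order $p$. For $n\in\N$ let
$G[n]=\{x\in G: nx=0\}$. A group $G$ is {\em bounded} if some $G[n]$ equals $G$, and
a topological group is {\em locally bounded} if some $G[n]$ is open.

For a symmetric set $U\ni0$ put $(1/n)U=\{x: x,2x,\dots,nx\in U\}$. If these sets are
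a neighborhood basis at $0$ for a group topology, then $U$ is a {\em GTG set} and the
topology is denoted by ${\cal T}_U$. The {\em UFSS topologies} are the Hausdorff
topologies of this form. A Hausdorff group is {\em locally GTG} if it has a basis at
$0$ of GTG sets. A Hausdorff group is {\em minimal} if it has no strictly coarser
Hausdorff group topology, and {\em locally minimal} if it has a neighborhood $U$ of
$0$ which is a neighborhood of $0$ in no such topology; it is then called
{\em $U$-locally minimal}.

Metrics on groups are translation invariant. In a metric group $(G,d)$ we put
$v(x)=d(x,0)$, so that $v(-x)=v(x)$ and $v(x+y)\le v(x)+v(y)$.

\section{Finer UFSS topologies}\label{finer}

\subsection{Images of norm topologies}

\begin{lemma}\label{annulus}
Let $A$ be a subgroup of a real normed space and let $\varphi:A\to G$ be a
homomorphism such that $\varphi(a)\ne0$ whenever $0<\|a\|\le3$. For $r>0$ put
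$U_r=\{\varphi(a):\|a\|\le r\}$. Then
\begin{itemize}
\item[(a)] $\varphi(a)\notin U_1$ whenever $1<\|a\|\le 2$;
\item[(b)] $(1/n)U_1=U_{1/n}$ for all $n\in\N$, and the sets $U_r$ form a basis at
$0$ for a UFSS topology on $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\|b\|\le1$, then $0<\|a-b\|\le3$, so $\varphi(a)\ne\varphi(b)$.

(b) The sets $U_r$ are symmetric and $U_r+U_s\subseteq U_{r+s}$, so they define a group
topology. Clearly $U_{1/n}\subseteq(1/n)U_1$. Conversely, let $x\in(1/n)U_1$ and write
$x=\varphi(a)$ with $\|a\|\le1$. The numbers $0,\|a\|,2\|a\|,\dots,n\|a\|$ advance by
steps of length at most $1$, and by (a) they avoid the interval $(1,2]$. Hence
$n\|a\|\le1$ and $x\in U_{1/n}$. If $x$ lies in every $(1/n)U_1$, this applies to the
same $a$ for all $n$, so $x=0$. Thus the topology is Hausdorff.
\end{proof}

\subsection{The refinement theorem}

Call an integer vector $(a_0,\dots,a_n)$ {\em admissible} if $|a_j|\le2^{j+2}$ for all
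$j$. Following \cite{ACDD}, a sequence $(x_n)_{n\ge0}$ in a group is {\em nearly
independent} if $a_0x_0+\dots+a_nx_n\neq0$ for every non-zero admissible vector. In a
metric group this means that all the numbers
$$
\eps_n=\min\{v(a_0x_0+\dots+a_nx_n): (a_0,\dots,a_n)\ne0 \mbox{ admissible}\}
$$
are positive. The sequence is {\em almost independent} if it satisfies the stronger
condition
\begin{equation}\label{ai}
2^{n+3}v(x_{n+1})<\eps_n\qquad(n\ge0).
\end{equation}
Note that always $\eps_n\le v(x_n)$.

\begin{theorem}\label{main}
For a non-discrete metric abelian group $(G,d)$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is not locally bounded;
\item[(ii)] $G$ has a finer non-discrete UFSS group topology;
\item[(iii)] $G$ has a strictly finer non-discrete UFSS group topology;
\item[(iv)] $G$ contains an almost independent sequence.
\end{itemize}
\end{theorem}

\begin{proof}
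(iv)$\Rightarrow$(iii). Let $(x_n)$ be almost independent and put $t_n=2^nv(x_n)$. By
(\ref{ai}), $4t_{n+1}<\eps_n\le t_n$, so $t_n$ decreases to $0$. On the group
$A=\bigoplus_{\N_0}\Z$, a subgroup of a weighted $\ell^1$ space, consider
\begin{equation}\label{phi}
\|a\|=\sum_j2^{-j}|a_j|,\qquad\varphi(a)=\sum_ja_jx_j .
\end{equation}
Vectors of norm at most $3$ are admissible, so Lemma \ref{annulus} gives a UFSS
topology on $G$. It is non-discrete because $0\ne x_n\in U_{2^{-n}}$. It is finer than
the metric topology because
$$
v(\varphi(a))\le\sum_j2^{-j}|a_j|\,t_j\le t_0\|a\|.
$$
It is strictly finer: $2^{n+1}x_n$ is the image of a vector of norm $2$, so it lies
outside $U_1$ by Lemma \ref{annulus}(a), although $v(2^{n+1}x_n)\le2t_n\to0$.

(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i). Let ${\cal T}_U$ be a finer UFSS topology. If $G[n]$ is open,
then $G[n]\cap(1/n)U$ is a ${\cal T}_U$-neighborhood of $0$. Its elements have all
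their multiples in $U$, so it is contained in $\bigcap_m(1/m)U=\{0\}$. Hence
${\cal T}_U$ is discrete.

(i)$\Rightarrow$(iv). Put $\eps_{-1}=1$, and suppose that $x_0,\dots,x_{n-1}$ have been
chosen with $\eps_{n-1}>0$. No subgroup $G[m]$ contains a ball around $0$, so there is
$x_n$ with
$$
2^{n+2}v(x_n)<\eps_{n-1}\qquad\mbox{and}\qquad(2^{n+2})!\,x_n\ne0 .
$$
If $\sum_{j\le n}a_jx_j=0$ with admissible coefficients, then
$v(\sum_{j<n}a_jx_j)=v(a_nx_n)<\eps_{n-1}$. This forces $a_j=0$ for $j<n$, and then
$a_n=0$. So $\eps_n>0$, and the recursion produces a sequence satisfying (\ref{ai}).
\end{proof}

\subsection{Two further applications}\label{further}

The set $U_1$ in the proof above is the set $X$ of \cite{ACDD}. When $G$ is complete,
its closure is obtained by allowing infinite sums in (\ref{phi}).

\begin{corollary}
Let $(x_n)$ be an almost independent sequence in a complete metric abelian group $G$.
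The closure $\wt X$ of $X=\{\varphi(a):a\in A,\ \|a\|\le1\}$ is a compact, totally
disconnected GTG set. It satisfies $(1/2)\wt X+(1/2)\wt X\subseteq\wt X$ but is not a
subgroup, and ${\cal T}_{\wt X}$ is a strictly finer non-discrete UFSS topology.
\end{corollary}

\begin{proof}
By completeness, (\ref{phi}) defines $\varphi$ on
$\wt A=\{a\in\Z^{\N_0}:\|a\|<\infty\}$, since
\begin{equation}\label{tail}
\sum_{j\ge m}v(a_jx_j)\le t_m\|a\|\qquad(m\ge0).
\end{equation}
If $0<\|a\|\le3$ and $a_m$ is the first non-zero coordinate of $a$, then
$v(\varphi(a))\ge\eps_m-3t_{m+1}>0$. So Lemma \ref{annulus} applies to $\wt A$ and, as
before, gives a strictly finer non-discrete UFSS topology. Its set $U_1$ satisfies
$(1/2)U_1+(1/2)U_1=U_{1/2}+U_{1/2}\subseteq U_1$, and contains $x_0$ but not $2x_0$.

The unit ball $B$ of $\wt A$ is closed in the product of the finite sets
$\Z\cap[-2^j,2^j]$, so it is compact and totally disconnected in the product topology.
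On $B$ the map $\varphi$ is injective, as differences have norm at most $2$, and it is
continuous for this topology, as the series converges uniformly by (\ref{tail}). Hence
$U_1=\varphi(B)$ is homeomorphic to $B$. Since $X$ is dense in $U_1$, we get
$U_1=\wt X$.
\end{proof}

\begin{corollary}
An abelian group $G$ is unbounded iff it contains a nearly independent sequence, iff it
has a non-discrete UFSS group topology.
\end{corollary}

\begin{proof}
Let $G$ be unbounded. Given $x_0,\dots,x_{n-1}$, let $F\ni0$ be the finite set of their
admissible combinations, and let $m=(2^{n+2})!$. Since $mG$ is infinite, we can choose
$x_n$ with $mx_n\notin\{ky: y\in F,\ |k|\le m\}$. Then $kx_n\notin F$ for
$0<|k|\le2^{n+2}$, so the resulting sequence is nearly independent. Any such sequence
gives a non-discrete UFSS topology through (\ref{phi}) and Lemma \ref{annulus}.
Finally, a bounded UFSS group is discrete by the argument for (ii)$\Rightarrow$(i).
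\end{proof}

\section{Locally minimal bounded groups}\label{bounded}

The first lemma is due to Dikranjan and Morris \cite[Lemma 2.3]{DM}. We include the
usual proof (cf.\ \cite[Proposition 2.5]{ACDD}).

\begin{lemma}\label{small}
Let $(G,\tau)$ be a $U$-locally minimal abelian group and let $V$ be a neighborhood of
$0$ with $V+V\subseteq U$. Then every closed subgroup $H\subseteq V$ is minimal.
\end{lemma}

\begin{proof}
Let $\sigma\le\tau|_H$ be a Hausdorff group topology on $H$. The sets $O+W$, where $O$
and $W$ are neighborhoods of $0$ for $\sigma$ and $\tau$ respectively, define a group
topology $\tau'\le\tau$ on $G$ in which $U\supseteq H+V$ is a neighborhood of $0$. The
set $\bigcap_W(O+W)$ is the $\tau$-closure of $O$. It lies in $H$, hence in the
$\sigma$-closure of $O$, so $\tau'$ is Hausdorff. Therefore $\tau'=\tau$. Thus every
$\tau$-neighborhood of $0$ contains some $O$, and $\sigma=\tau|_H$.
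\end{proof}

The next statement is a known consequence of the Prodanov--Stoyanov theorem. We check
precompactness directly. The second paragraph of the proof is the standard argument
behind the minimality criterion \cite[Theorem 2.5.1]{DPS}.

\begin{lemma}\label{prime}
Let $H$ be a Hausdorff abelian group of prime exponent $p$ whose closed subgroups are
all minimal. Then $H$ is compact.
\end{lemma}

\begin{proof}
Suppose that no finite family of translates of some neighborhood $W$ of $0$ covers $H$.
Passing to $\{x: x,2x,\dots,px\in W\}$, we may assume that $W$ is stable under
multiplication by integers. Choose recursively
$y_n\notin\langle y_0,\dots,y_{n-1}\rangle+W$. The $y_n$ are a basis of a subgroup
$D\cong\bigoplus_{\N_0}\Z(p)$. A non-zero element of $D\cap W$ could be scaled to have
last non-zero coefficient $1$, against the choice of the $y_n$. So $D$ is discrete,
hence closed, hence minimal. This is absurd, since $\Z(p)^{\N_0}$ induces a non-discrete
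Hausdorff group topology on $D$.

Thus $H$ is precompact, and its completion $K$ is a compact group of exponent $p$.
Suppose $z\in K\setminus H$. Then $\langle z\rangle\cap H=\{0\}$, so the quotient map
$q:K\to K/\langle z\rangle$ is injective on $H$, and by minimality $q|_H$ is an
embedding. For a net $h_i\to z$ with $h_i\in H$ we have $q(h_i)\to0$, whence $h_i\to0$
and $z=0$, a contradiction.
\end{proof}

\begin{theorem}\label{size}
For a bounded abelian group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $|G|\ge\cont$;
\item[(b)] $G$ has a non-discrete locally minimal, locally GTG group topology;
\item[(c)] $G$ has a non-discrete locally compact metrizable group topology;
\item[(d)] $G$ has a non-discrete locally minimal group topology.
\end{itemize}
\end{theorem}

\begin{proof}
Multiplication by $n$ maps $G[mn]$ into $G[m]$ with kernel $G[n]$. Hence
$|G[mn]|\le|G[m]|\,|G[n]|$, and in any group topology $G[mn]$ is discrete if $G[m]$ and
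$G[n]$ are.

(a)$\Rightarrow$(b), (c). By the first observation, $|G[p]|\ge\cont$ for some prime
$p$, so the vector space $G[p]$ contains a copy of $\Z(p)^{\N_0}$. Give this copy the
product topology and declare it open. The result is non-discrete, locally compact and
metrizable. It is locally GTG because it has a basis at $0$ of subgroups. It is locally
minimal, as is every locally compact group, because a coarser Hausdorff topology agrees
with the given one on a compact neighborhood of $0$. The last remark also proves
(c)$\Rightarrow$(d), while (b)$\Rightarrow$(d) is clear.

(d)$\Rightarrow$(a). By the second observation, $G[p]$ is non-discrete for some prime
$p$. Take a closed $V$ as in Lemma \ref{small}. If a finite subgroup $F$ of $G[p]$ lies
in the interior of $V$, then so does $F+\langle x\rangle$ for all $x\in G[p]$ close
enough to $0$, and some such $x$ is outside $F$. So $V\cap G[p]$ contains a strictly
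increasing sequence of subgroups. The closure of their union is compact by Lemmas
\ref{small} and \ref{prime}. An infinite compact group has no isolated points, and so
it has at least $\cont$ elements.
\end{proof}

\section{An open question}

The implication (ii)$\Rightarrow$(i) of Theorem \ref{main} holds in every Hausdorff
abelian group. Its converse does not. The Bohr topology of $\Z$ is not locally bounded,
but it has no non-trivial convergent sequences, and hence no non-discrete first
countable refinement.

\begin{question}
Which non-metrizable Hausdorff abelian groups have a finer non-discrete UFSS group
topology?
\end{question}

\end{document}
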